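# Complex Legendre duality without derivative estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndtsson, Cordero-Erausquin, Klartag and Rubinstein proved that the Legendre transform defined by Calabi's diastasis is an isometric involution of the space of Kähler potentials near a real analytic metric. We give a short proof that uses no convexity and no estimate for the derivatives of the transform. If a uniformly small potential has a smooth transform, the duality follows from the derivative tests at the zeros of one nonnegative function. Smoothness of the transform is then a $C^2$-open condition, because diffeomorphisms form a $C^1$-open set. The proof also gives an intrinsically described invariant domain.

## 1. The theorem

Let $(M,\omega)$ be a compact Kähler manifold of complex dimension $n$, with $\omega$ real analytic. We assume $M$ connected; otherwise treat its components separately. Put
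$$
\omega_u=\omega+i\partial\bar\partial u,\qquad 
\mathcal H=\{u\in C^\infty(M,\mathbb R):\omega_u>0\}.
$$
The Mabuchi metric on $T_u\mathcal H=C^\infty(M,\mathbb R)$ is $\langle\chi,\nu\rangle_u=\int_M\chi\nu\,\omega_u^n$.

We recall Calabi's diastasis [2]. Locally $\omega=i\partial\bar\partial\phi$, where $\phi(z)=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ is real valued and real analytic. The function $\Phi(z,w)=\sum c_{\alpha\beta}z^\alpha\bar w^\beta$ is holomorphic in $z$, antiholomorphic in $w$, and equal to $\phi$ on the diagonal. These properties determine it near the diagonal, and $\Phi(w,z)=\overline{\Phi(z,w)}$. Set
$$
D(z,w)=\phi(z)+\phi(w)-2\operatorname{Re}\Phi(z,w). \tag{1}
$$
Adding $h+\bar h$ to $\phi$, with $h$ holomorphic, adds $h(z)+\overline{h(w)}$ to $\Phi$ and leaves $D$ unchanged. So $D$ is a well-defined smooth symmetric function near the diagonal $\Delta\subset M\times M$. With $\xi=z-w$,
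$$
D(z,w)=\int_0^1\!\!\int_0^1\partial_s\partial_t\,\Phi(w+s\xi,w+t\xi)\,ds\,dt
=\sum\phi_{j\bar k}(w)\,\xi_j\bar\xi_k+O(|\xi|^3).
$$
Hence $D=0$ on $\Delta$, and there are $a>0$ and an open neighbourhood $V$ of $\Delta$ with
$$
D(z,w)\ge a\operatorname{dist}(z,w)^2\quad\text{on }V. \tag{2}
$$

Fix any such $V$, for instance the one used in [1]. The *complex Legendre transform* is
$$
Lu(w)=\sup_{z:\,(z,w)\in V}\bigl[-D(z,w)-u(z)\bigr]. \tag{3}
$$
Definition 4.1 of [1] also takes the upper semicontinuous regularization. This changes nothing on the set $U$ below.

**Theorem.** *There is $c>0$ such that the set*
$$
U=\{u\in\mathcal H:\ \|u\|_\infty<c\ \text{ and }\ Lu\text{ is smooth}\}
$$
*is a $C^2$-open neighbourhood of $0$ in $\mathcal H$, and the following hold.*

1. *For $u\in U$, we have $Lu=u$ if and only if $u=0$.*
2. *For every $u\in U$, we have $Lu\in U$ and $L^2u=u$.*
3. *$L:U\to U$ is a smooth isometry of the Mabuchi metric. More precisely, for each $u\in U$ there is a diffeomorphism $G_u$ of $M$ such that*
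$$
G_u^*\omega_u=\omega_{Lu},\qquad dL_u(\chi)=-\chi\circ G_u .
$$

This contains the main result of [1], Theorem 1.2, and its restatement, Theorem 7.2. (Numbering follows the first arXiv version.)

## 2. Previous work and what is new

Lempert [6] showed that the classical Legendre transform, and more general transforms attached to holomorphic symplectic maps of cotangent bundles, respect the forms $i\partial\bar\partial u$. Semmes [11] indicated how to obtain local symmetries about a real analytic metric from an antiholomorphic involution of a twisted cotangent bundle. The formula (3), and the theorem on a sufficiently small $C^2$-neighbourhood of $0$, are due to Berndtsson, Cordero-Erausquin, Klartag and Rubinstein [1].

Lempert [7, Theorem 1.4] later constructed more general local isometries from the transformations of [6]. His uniqueness theorem [7, Theorem 1.3] identifies the resulting symmetry with $L$ near $0$. He also proved that real analyticity is necessary [8], and Darvas [3] proved that these symmetries do not extend to all of $\mathcal H$. See [10] for a survey.

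The direct proof in [1] is the simplest I know. Its technical core, Theorem 5.1 there, proceeds as follows for $C^2$-small $u$:

- Strong convexity of $D$ gives a unique maximizer in (3).
- A formula and an estimate for the Jacobian of the maximizer show that it is a diffeomorphism.
- The function $Lu$ is shown to be $C^2$-small.
- The construction is run a second time on $Lu$, which gives $L^2u=u$ on a smaller neighbourhood.

**The new point is that the choice of $U$ above makes this chain unnecessary.** Once $u$ and $Lu$ are both smooth, they play symmetric roles. The two halves of one critical point equation then give the maximizer and its inverse explicitly. Invariance of $U$ needs only the trivial bound $\|Lu\|_\infty\le\|u\|_\infty$, so the neighbourhood is never shrunk. The only perturbation argument left is the textbook lemma proved in §3. Unlike [7, 11], we construct no holomorphic or antiholomorphic maps of cotangent bundles.

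The conclusion is also somewhat stronger. Within the ball $\|u\|_\infty<c$, the set $U$ is the largest domain on which the theorem could hold, and it need not be bounded in $C^2$ (§5).

Several ingredients are borrowed. The map $T_u$ below is built from the cost-exponential map of optimal transport [9] for the cost $D$. Potentials whose gradient map is a diffeomorphism were studied in the Riemannian setting by Delanoë [4]. Step 3 is a coordinate-free form of the argument of [1, Theorem 6.1], which follows ideas of [6]. Step 6 is the classical argument, as in [1].

## 3. The critical point equation

We use the following standard form of the inverse function theorem.

**Lemma.** *Let $f:X\to Y$ be a smooth map of manifolds. Suppose $f$ is injective on a compact set $K$ and $df$ is invertible at each point of $K$. Then $K$ has an open neighbourhood that is mapped diffeomorphically onto an open set by $f$, and by every smooth map sufficiently $C^1$-close to $f$.*

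*In particular, a smooth map $M\to M$ that is sufficiently $C^1$-close to a given diffeomorphism is a diffeomorphism.*

*Proof.* Invertibility of the differential persists near $K$, so only injectivity is at issue. If it failed, there would be maps $f_k\to f$ in $C^1$ on compact sets, and points $x_k\ne y_k$ approaching $K$, with $f_k(x_k)=f_k(y_k)$. Along a subsequence $x_k$ and $y_k$ converge to points of $K$. Since $f|_K$ is injective, the two limits are the same point $x$. In charts,
$$
0=f_k(x_k)-f_k(y_k)=A_k(x_k-y_k),
$$
where $A_k$ is the average of $df_k$ over the segment $[y_k,x_k]$. But $A_k\to df(x)$, which is invertible, a contradiction.

For the last assertion take $K=X=Y=M$. The image is open and closed, hence all of $M$. ∎

Consider the map
$$
\Theta(z,w)=-d_zD(z,w)\in T_z^*M .
$$
It sends $\Delta$ bijectively to the zero section of $T^*M$. If a real covector is recorded by its $(1,0)$-part, then (1) gives
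$$
\Theta(z,w)=\Bigl(z,\ \bigl(\Phi_{z_j}(z,w)-\phi_{z_j}(z)\bigr)_j\Bigr).
$$
At $w=z$, the $w$-derivative of the second component is the invertible map $\xi\mapsto(\sum_k\phi_{j\bar k}\bar\xi_k)_j$. So $d\Theta$ is invertible along $\Delta$. By the Lemma we can choose $r>0$ so small that $\{\operatorname{dist}\le r\}\subset V$ and $\Theta$ maps
$$
N=\{(z,w):\operatorname{dist}(z,w)<r\}
$$
diffeomorphically onto an open subset of $T^*M$.

Let $\pi_1,\pi_2$ be the projections of $M\times M$. For smooth $u$ define
$$
T_u=\pi_2\circ(\Theta|_N)^{-1}\circ du .
$$
This is a smooth map from the open set $\{z:du(z)\in\Theta(N)\}$ to $M$. By construction, for $(z,w)\in N$,
$$
d_z\bigl(D(z,w)+u(z)\bigr)=0\iff T_u(z)\text{ is defined and equals }w. \tag{4}
$$

**Set $c=ar^2/2$**, and let $u$ be smooth with $\|u\|_\infty<c$. Taking $z=w$ in (3) for the lower bound, and using $D\ge0$ for the upper bound, we get
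$$
-u\le Lu\le-\min u,\qquad\text{hence}\qquad \|Lu\|_\infty\le\|u\|_\infty . \tag{5}
$$
If $(z,w)\in V\setminus N$, then (2) gives $-D(z,w)-u(z)<-c<-u(w)$, so $z$ does worse than $w$ in (3). Since closed balls are compact, it follows that
$$
\text{the supremum in (3) is attained, and only at points }z\text{ with }(z,w)\in N. \tag{6}
$$

## 4. Proof of the theorem

By (5), $L0=0$, so $0\in U$. Now let $u\in U$ and $v=Lu$. The function
$$
F(z,w)=D(z,w)+u(z)+v(w)
$$
is smooth and nonnegative on the open set $N$. For each $w$ choose a maximizer $G(w)$ in (3), using (6). Then
$$
F=0,\quad\text{and therefore}\quad dF=0,\qquad\text{at each point }\gamma(w):=(G(w),w). \tag{7}
$$
Here $dF$ is the full differential on $M\times M$.

**Step 1: $G$ is a diffeomorphism.** Since $D$ and $N$ are symmetric, (4) applies in each variable. The equations $d_wF=0$ and $d_zF=0$ in (7) say, respectively,
$$
G=T_v,\qquad T_u\circ G=\mathrm{id}_M .
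$$
By the first, $G$ is smooth. By the second, $G$ is injective with invertible differential. Its image is then open and closed. So $G_u:=G$ is a diffeomorphism of $M$, with inverse $T_u$.

**Step 2: $Lv=u$.** For $(w,z)\in N$, the inequality $F\ge0$ reads $-D(w,z)-v(w)\le u(z)$. Equality holds at $w=G^{-1}(z)$. By (5), $\|v\|_\infty<c$, so by (6) only pairs in $N$ matter in computing $Lv(z)$. Hence $Lv=u$.

**Step 3: $\omega_v=G^*\omega_u>0$.** Let $\overline M$ be $M$ with the conjugate complex structure. On $M\times\overline M$ the function $\Phi$ is holomorphic, so $\operatorname{Re}\Phi$ is pluriharmonic. Conjugating a complex structure changes the sign of $i\partial\bar\partial$. So, with the operators of $M\times\overline M$, formula (1) gives
$$
d(i\bar\partial F)=i\partial\bar\partial F=\pi_1^*\omega_u-\pi_2^*\omega_v .
$$
By (7), $\bar\partial F$ vanishes at every point of $\gamma(M)$. Pulling back by $\gamma$ gives $0=G^*\omega_u-\omega_v$.

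In particular, $\omega_v$ is nondegenerate. It is also semipositive at each $w$, because by (1) the function $F(G(w),\cdot)$ is a local potential for $\omega_v$, and it has a minimum at $w$. Thus $v\in\mathcal H$. Since $\|v\|_\infty<c$ and $Lv=u$ is smooth, $v\in U$. This proves assertion 2.

**Step 4: $U$ is $C^2$-open and $L$ is smooth.** By Step 1, $T_u$ is a diffeomorphism defined on all of $M$. Let $\tilde u$ be smooth and sufficiently $C^2$-close to $u$. Then $\tilde u\in\mathcal H$, $\|\tilde u\|_\infty<c$, and $d\tilde u$ is $C^1$-close to $du$. So $T_{\tilde u}$ is defined on all of $M$ and is $C^1$-close to $T_u$. By the Lemma it is a diffeomorphism.

By (6) and (4), a maximizer $z$ for $L\tilde u(w)$ exists and satisfies $T_{\tilde u}(z)=w$. Therefore
$$
L\tilde u(w)=-D\bigl(T_{\tilde u}^{-1}(w),w\bigr)-\tilde u\bigl(T_{\tilde u}^{-1}(w)\bigr). \tag{8}
$$
This is smooth in $w$, so $\tilde u\in U$.

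If $u_t$ is a smooth family in $U$, then $Lu_t(w)$ is smooth in $(t,w)$. This follows from (8) and the inverse function theorem for $(t,z)\mapsto(t,T_{u_t}(z))$. Formula (8) also shows that $L$ is smooth in the sense of Fréchet manifolds, since differentiation, composition, and inversion of diffeomorphisms of a compact manifold are smooth operations in that sense [5].

**Step 5: $L$ is an isometry.** Fix $\chi\in C^\infty(M,\mathbb R)$ and $w\in M$. The function
$$
t\longmapsto D(G(w),w)+(u+t\chi)(G(w))+L(u+t\chi)(w)
$$
is nonnegative and vanishes at $t=0$. So its derivative vanishes there, which says that $dL_u(\chi)=-\chi\circ G$. By Step 3, $G^*\omega_u^n=\omega_v^n$, and in particular $G$ preserves orientation. Hence
$$
\langle dL_u\chi,\,dL_u\nu\rangle_{v}
=\int_M G^*(\chi\nu\,\omega_u^n)
=\langle\chi,\nu\rangle_u .
$$
This proves assertion 3.

**Step 6: the fixed point.** We have seen that $L0=0$. If $Lu=u$, the first inequality in (5) gives $u\ge0$. The second then gives $u\le-\min u\le0$. This proves assertion 1 and completes the proof. ∎

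## 5. Remarks

These remarks are not needed for the proof.

**Smaller neighbourhoods.** The transform is continuous on $U$ in each $C^k$ topology, $k\ge2$. Indeed, (3) gives $\|Lu-L\tilde u\|_\infty\le\|u-\tilde u\|_\infty$, and (7) gives $d(Lu)(w)=\Theta(w,T_u^{-1}(w))$. Moreover, $u\mapsto T_u^{-1}$ is continuous from $C^k$ to $C^{k-1}$. So if $W\subset U$ is any $C^2$-open neighbourhood of $0$, then $W\cap L(W)$ is an invariant one. Also $G_0=\mathrm{id}$, so $dL_0=-\mathrm{id}$ and $L$ is a symmetry about $0$.

**The size of $U$.** Take $M=\mathbb C/(\mathbb Z+i\mathbb Z)$ and $\omega=i\,dz\wedge d\bar z$, so that $D=|z-w|^2$. If $u$ depends only on $x=\operatorname{Re}z$, then $T_u(z)=z+u'(x)/2$. By the argument giving (8), $u\in U$ whenever $|u|<c$, $|u'|<2r$ and $u''>-2$. These conditions put no upper bound on $u''$, so here $U$ is unbounded in $C^2$.
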